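\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\XC}{X_{\mathbb C}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title[Stable bundles over a Klein bottle]{Stable vector bundles over a
Klein bottle via Riemann--Roch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14H60; Secondary 14P99}

\keywords{Stable bundle, Klein bottle, determinant, evaluation map}


\begin{abstract}
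Let $X$ be a real curve of genus one without real points. We give a short
proof of the classification, due to Bhosle and Biswas, of the stable vector
bundles over $X$. It rests on Riemann--Roch and Serre duality, and it
assumes neither Atiyah's classification nor any result on real structures.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{Klein bottle} is a real algebraic curve $X$ of genus one, smooth,
projective and geometrically connected, for which $X(\R)$ is empty. Write
$\pi:\XC=X\times_\R\C\longrightarrow X$ for the projection. Complex
conjugation gives an involution $\sigma$ of $\XC$ with no fixed point, and
the surface $\XC/\sigma$ is a Klein bottle in the topological sense.

Vector bundles over $\XC$ were classified by Atiyah \cite{At}; see \cite{Tu}
for their stability. In \cite{BB}, Bhosle and Biswas deduced from these
results the classification of the stable vector bundles over $X$. They
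compare the two curves by means of the Harder--Narasimhan filtration, the
socle and the Krull--Schmidt theorem. They then use a normal form for $X$, a
holonomy computation and a construction on a cyclic covering to decide which
bundles descend. Biswas and Schaffhauser \cite[Theorem 1.2]{BS} later
treated coprime rank and degree through the determinant map. Their proof
takes as input the theorems of Atiyah and Tu, the description of real Picard
varieties by Gross and Harris \cite{GH}, and the alternative between real
and quaternionic structures. Kussin \cite{Ku} studied sheaves over $X$
through the derived category and a noncommutative Fourier--Mukai partner.

The purpose of this note is to prove the classification without any of these
tools. Tensoring with a line bundle of degree two and dualizing bring every
nonintegral slope into the interval $(1,2)$. In that interval, passing to the
kernel of the evaluation map lowers the rank. None of these operations needs
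a rational point, so a single induction works over $X$ and over $\XC$. It
produces the real bundles directly, and there is no descent problem to solve.
The same lines prove the part of Atiyah's theorem that is needed.

For $C=X$ or $C=\XC$, let $\cM_C(r,d)$ be the set of isomorphism classes of
stable vector bundles over $C$ of rank $r\geq1$ and degree $d$. Let $\Gamma_r$
and $\Gamma_r^\R$ be the $r$-torsion subgroups of $\Pic^0(\XC)$ and
$\Pic^0(X)$. For a vector bundle $F$ over $\XC$, we write $F^\sigma$ for its
pullback by the automorphism $\sigma$ of the scheme $\XC$; this is the bundle
$\sigma^*\overline F$ of \cite{BB}. Quotients by $F\longmapsto F^\sigma$ are
indicated by $/\sigma$. The classification is the following.
\begin{itemize}
\item The set $\cM_X(r,d)$ is empty unless $d$ is even and $\gcd(r,d)\leq2$
(see Lemma \ref{line} and Lemma \ref{two}).

\item If $d$ is even and $\gcd(r,d)=1$, then $\cM_X(r,d)$ is parametrized by
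the circle $\Pic^0(X)/\Gamma^\R_r$ (see Theorem \ref{coprime}).

\item If $\gcd(r,d)=2$ and $d/2$ is odd, then $\cM_X(r,d)$ is canonically
identified with $\cM_{\XC}(r/2,d/2)/\sigma$, which is a copy of $\XC/\sigma$
(see Theorem \ref{main} and Corollary \ref{pic}).

\item If $\gcd(r,d)=2$ and $d/2$ is even, then $\cM_X(r,d)$ is canonically
identified with $(\cM_{\XC}(r/2,d/2)\setminus\cM_X(r/2,d/2))/\sigma$, and it
is parametrized by
$$
\big((\Pic^0(\XC)/\Gamma_r)\setminus(\Pic^0(X)/\Gamma^\R_r)\big)/\sigma
$$
(see Theorem \ref{main} and Corollary \ref{pic}).
\end{itemize}
For odd $d/2$, there is in \cite{BB} a further description as a quotient of
$\Pic^0(\XC)/\Gamma_r$. We prove it as well, with a necessary correction to
the involution (see Remark \ref{correction}).

The individual devices are known, and the contribution here is the way they
are combined. An induction modeled on the Euclidean algorithm is the method
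of \cite{At}. Lemma \ref{schur} is the familiar equivalence of simplicity and
stability in genus one (see \cite[Ch.~14]{Po}). The kernel of the evaluation
map is studied in \cite{Bu}, and for line bundles over an elliptic curve in
\cite[Theorem 1.3]{BH}. It is an elementary form of the twist functors of
\cite{ST}, which also underlie \cite{Ku}. In using the determinant as the
parameter we follow \cite{Tu} and \cite{BS}. Lemma \ref{two} is a form of
\cite[Lemma 6.5]{BB}. Its proof here uses the standard observation that a
bundle with a larger field of endomorphisms is a direct image (compare
\cite{AEJ}, \cite{Pu}).

Section \ref{sec2} contains the stability criterion, and Section \ref{sec3}
deals with line bundles. The induction is carried out in Section \ref{sec4},
and the classification is read off in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

Throughout, $C$ is either $X$ or $\XC$, and dimensions and degrees are taken
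over $\R$ or $\C$ accordingly. The canonical bundle of $C$ is trivial. Hence
Riemann--Roch and Serre duality give, for any vector bundle $E$ over $C$,
\begin{equation}\label{rr}
h^0(E)-h^0(E^*)=\deg E .
\end{equation}

A nonzero vector bundle $E$ has slope $\mu(E)=\deg E/\rk E$. It is
\textit{stable} if every nonzero proper subbundle, or equivalently every
nonzero proper subsheaf, has smaller slope. Stability is preserved by
dualizing and by tensoring with a line bundle. Considering the slope of the
image gives the usual principle:
\begin{itemize}
\item[(S)] If $E$ and $F$ are stable and $\mu(E)\geq\mu(F)$, then every
nonzero homomorphism $E\longrightarrow F$ is an isomorphism.
\end{itemize}

\begin{lemma}\label{schur}
A nonzero vector bundle $E$ over $C$ is stable if and only if $\End(E)$ is a
division algebra. For $C=\XC$ this means that $\End(E)=\C$.
\end{lemma}

\begin{proof}
One direction follows from (S). For the other, let $F\subset E$ be a nonzero
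proper subbundle with $\mu(F)\geq\mu(E)$. Then $\deg(E^*\otimes F)\geq0$, so
\eqref{rr} gives
$$
\dim\Hom(E,F)\geq\dim\Hom(F,E)>0 .
$$
A nonzero map $E\longrightarrow F\subset E$ is an endomorphism with no inverse.
\end{proof}

Let $E$ and $F$ be vector bundles over $X$ and $\XC$ respectively. Extension
and restriction of scalars satisfy
\begin{equation}\label{bc}
\pi_*\pi^*E\cong E\oplus E,\quad \pi^*\pi_*F\cong F\oplus F^\sigma,\quad
H^0(\pi^*E)=H^0(E)\otimes_\R\C .
\end{equation}
Rank and degree are preserved by $\pi^*$ and by $F\longmapsto F^\sigma$, so
$\pi_*$ doubles them. Thus $\pi^*$ and $\pi_*$ are exact functors preserving
slopes. Consequently $E$ is stable if $\pi^*E$ is, and $F$ is stable if
$\pi_*F$ is. We call $F$ \textit{real} if it is isomorphic to some $\pi^*E$.
In that case $F^\sigma\cong F$.

\section{Line bundles over a Klein bottle}\label{sec3}

By $\Pic^d(C)$ we always mean the set of isomorphism classes of line bundles
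of degree $d$ over $C$ itself. Recall that $\Pic^0(\XC)$ is a complex torus of
dimension one, and that $p\longmapsto\cO(p)$ identifies $\XC$ with
$\Pic^1(\XC)$.

\begin{lemma}\label{line}
The set $\Pic^d(X)$ is nonempty exactly when $d$ is even; in particular, all
vector bundles over $X$ have even degree. The homomorphism
$\pi^*:\Pic(X)\longrightarrow\Pic(\XC)$ is injective, and it identifies
$\Pic^0(X)$ with a circle subgroup of $\Pic^0(\XC)$.
\end{lemma}

\begin{proof}
Every closed point of $X$ has degree two, its inverse image being of the form
$p+\sigma(p)$. This gives the first assertion. A line bundle of degree zero
is trivial exactly when it has a nonzero section, so injectivity follows from
\eqref{bc}.

Fix a closed point $x_0=\pi(p_0)$. For $M\in\Pic^0(X)$, the bundle $M(x_0)$ has
a nonzero section by \eqref{rr}, and the divisor of this section is a single
closed point. So $\Pic^0(X)$ consists of the bundles $\cO(x-x_0)$. Their
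pullbacks are the bundles $L\otimes L^\sigma$, where $L=\cO(p-p_0)$ runs over
$\Pic^0(\XC)$. The endomorphism $L\longmapsto L\otimes L^\sigma$ of this torus
has differential $z\longmapsto z+\overline z$ in a suitable coordinate. Hence
its image is a circle.
\end{proof}

In particular, the group $\Pic^0(C)$ is divisible for both curves.

\section{Stable vector bundles and their determinants}\label{sec4}

\begin{lemma}\label{dual}
For $0<r<d$, there is a bijection $\cM_C(r,d)\longrightarrow\cM_C(d-r,d)$ which
preserves determinants.
\end{lemma}

\begin{proof}
Take $E\in\cM_C(r,d)$, and put $\mu=d/r>1$. By (S) we have $h^0(E^*)=0$, so
$V=H^0(E)$ has dimension $d$.

We first show, by induction on the rank, that
$$
h^0(I)<\mu\cdot\rk I
$$
for every nonzero proper subsheaf $I\subset E$. If $h^0(I^*)=0$, then
$h^0(I)=\deg I$ and the inequality holds by stability. Otherwise, let $I'$ be
the kernel, possibly zero, of a nonzero map $I\longrightarrow\cO_C$. Then
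$$
h^0(I)\leq h^0(I')+1\leq\mu\cdot(\rk I-1)+1<\mu\cdot\rk I .
$$

Thus $h^0(I)<d$ for every proper subsheaf $I$, and so $V$ generates $E$. Let
$K$ be the kernel of the evaluation map, and put $E'=K^*$. We have mutually
dual exact sequences
$$
0\to K\to V\otimes\cO_C\to E\to0,\qquad
0\to E^*\to V^*\otimes\cO_C\to E'\to0 .
$$
The bundle $E'$ has rank $d-r$ and determinant $\det E$. Since $h^0(K)=0$,
\eqref{rr} gives $h^0(E')=d$. Since $h^0(E^*)=0$, the map
$V^*\longrightarrow H^0(E')$ is injective, hence bijective. So the second
sequence is the evaluation sequence of $E'$.

Now $\End(E)$ is the algebra of endomorphisms of $V$ that preserve $K$.
Likewise, $\End(E')$ is the algebra of endomorphisms of $V^*$ that preserve
$E^*$, the annihilator of $K$. Transposition is an anti-isomorphism between
these algebras, so $E'$ is stable by Lemma \ref{schur}. The same construction
applies to $\cM_C(d-r,d)$, and the two sequences show that performing it
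twice returns the original bundle.
\end{proof}

\begin{proposition}\label{det}
Let $r\geq1$ and $d$ be integers.
\begin{enumerate}
\item If $\gcd(r,d)=1$, then $\det:\cM_C(r,d)\longrightarrow\Pic^d(C)$ is
bijective, both for $C=X$ and for $C=\XC$.
\item If $\gcd(r,d)>1$, then $\cM_{\XC}(r,d)$ is empty.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $r$. Suppose first that $r$ divides $d$. In (1) this
forces $r=1$, and there is nothing to prove. For (2), let $E$ be stable over
$\XC$; after tensoring with a line bundle we may assume $d=r$. Then
$h^0(E)=r$ by (S) and \eqref{rr}. The evaluation map
$\cO^{\oplus r}\longrightarrow E$ is not an isomorphism, as the degrees differ.
Hence some nonzero section of $E$ vanishes at a point $p$. The resulting map
$\cO(p)\longrightarrow E$ is an isomorphism by (S), so $r=1$, a contradiction.

Suppose now that $r$ does not divide $d$. Both curves carry a line bundle $N$
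of degree two. The bijections $E\longmapsto E\otimes N$ and $E\longmapsto E^*$
act on determinants by the bijections $L\longmapsto L\otimes N^r$ and
$L\longmapsto L^*$. We may therefore replace $d$ by $\pm d+2mr$ for any integer
$m$, and so arrange that
$$
r<d<2r .
$$
Lemma \ref{dual} now reduces both statements to the pair $(d-r,d)$, which has
smaller rank and the same greatest common divisor.
\end{proof}

\begin{corollary}\label{twist}
Let $\gcd(r,d)=1$ and $E_0\in\cM_C(r,d)$. Then $L\longmapsto E_0\otimes L$
induces a bijection from the quotient of $\Pic^0(C)$ by its $r$-torsion
subgroup to $\cM_C(r,d)$.
\end{corollary}

\begin{proof}
We have $\det(E_0\otimes L)=(\det E_0)\otimes L^r$, and $\Pic^0(C)$ is
divisible. Apply Proposition \ref{det}(1).
\end{proof}

\section{Stable vector bundles over a Klein bottle}\label{sec5}

\begin{lemma}\label{two}
Let $E\in\cM_X(r,d)$. Then either $\gcd(r,d)=1$ and $\pi^*E$ is stable, or
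$\gcd(r,d)=2$ and $E\cong\pi_*F$ for a stable vector bundle $F$ over $\XC$.
\end{lemma}

\begin{proof}
By Lemma \ref{schur}, $\End(E)$ is a finite dimensional real division algebra.
If it is $\R$, then $\End(\pi^*E)=\C$ by \eqref{bc}, so $\pi^*E$ is stable.
Otherwise, any element outside $\R$ generates a subfield isomorphic to $\C$.
This makes $E$ a module over $\cO_X\otimes_\R\C=\pi_*\cO_{\XC}$, that is,
$E=\pi_*F$ for a coherent sheaf $F$. This sheaf is torsion-free and stable
because $E$ is. In both cases Proposition \ref{det}(2) gives the value of
$\gcd(r,d)$.
\end{proof}

\subsection{The coprime case}

\begin{theorem}\label{coprime}
Let $d$ be even and $\gcd(r,d)=1$. Then $\cM_X(r,d)$ is nonempty, and for any
$E_0$ in it, $L\longmapsto E_0\otimes L$ induces a bijection
$$
\Pic^0(X)/\Gamma^\R_r\longrightarrow\cM_X(r,d).
$$
Moreover, $\pi^*$ identifies $\cM_X(r,d)$ with the set of real bundles in
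$\cM_{\XC}(r,d)$.
\end{theorem}

\begin{proof}
As $\Pic^d(X)$ is nonempty, the first assertion follows from Proposition
\ref{det}(1) and Corollary \ref{twist}. By Lemma \ref{two}, $\pi^*$ maps
$\cM_X(r,d)$ into $\cM_{\XC}(r,d)$. It is injective, since it is injective on
determinants (Lemma \ref{line}). Every real bundle in $\cM_{\XC}(r,d)$ is in
the image, since $E$ is stable whenever $\pi^*E$ is.
\end{proof}

\subsection{Classification of the remaining stable bundles}

Let $r=2r'$ and $d=2d'$ with $\gcd(r',d')=1$. We regard $\cM_X(r',d')$ as the
set of real bundles in $\cM_{\XC}(r',d')$. It is empty when $d'$ is odd.

\begin{theorem}\label{main}
The direct image $F\longmapsto\pi_*F$ induces a bijection
$$
\big(\cM_{\XC}(r',d')\setminus\cM_X(r',d')\big)/\sigma
\longrightarrow\cM_X(r,d).
$$
\end{theorem}

\begin{proof}
By Lemma \ref{two}, every element of $\cM_X(r,d)$ is $\pi_*F$ for some
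$F\in\cM_{\XC}(r',d')$. This $F$ is not real, because
$\pi_*\pi^*G\cong G\oplus G$ is never stable.

Conversely, take $F\in\cM_{\XC}(r',d')$ such that $\pi_*F$ is not stable. By
Lemma \ref{schur}, $\pi_*F$ has a nonzero noninvertible endomorphism $u$. Let
$G$ be its image, so that $\pi^*G$ is the image of the endomorphism $\pi^*u$ of
$F\oplus F^\sigma$. Identify $F^\sigma$ with $F$ if they are isomorphic. By (S),
$\pi^*u$ is then a $2\times2$ matrix of complex numbers, diagonal if
$F^\sigma\not\cong F$. This matrix is nonzero and singular, so $\pi^*G$ is
isomorphic to $F$ or to $F^\sigma$. In either case $F$ is real.

Finally, $\pi_*F^\sigma\cong\pi_*F$ because $\pi\circ\sigma=\pi$. If
$F,F'\in\cM_{\XC}(r',d')$ and $\pi_*F'\cong\pi_*F$, then $F'$ embeds in
$F\oplus F^\sigma$ by \eqref{bc}. Hence $F'$ is isomorphic to $F$ or to
$F^\sigma$ by (S).
\end{proof}

It remains to express this in terms of line bundles. Fix
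$F_0\in\cM_{\XC}(r',d')$, which exists by Proposition \ref{det}. Squaring
induces an isomorphism from $\Pic^0(\XC)/\Gamma_r$ to
$\Pic^0(\XC)/\Gamma_{r'}$. So Corollary \ref{twist} gives a bijection
\begin{equation}\label{phi}
\Phi:\Pic^0(\XC)/\Gamma_r\longrightarrow\cM_{\XC}(r',d'),\qquad
L\longmapsto F_0\otimes L^2 .
\end{equation}
Define $L_0$ by $\Phi(L_0)=F_0^\sigma$. Then
\begin{equation}\label{inv}
\Phi(L)^\sigma=\Phi(L_0\otimes L^\sigma).
\end{equation}

\begin{corollary}\label{pic}
If $d'$ is even, then $\cM_X(r,d)$ is parametrized by
$$
\big((\Pic^0(\XC)/\Gamma_r)\setminus(\Pic^0(X)/\Gamma^\R_r)\big)/\sigma .
$$
If $d'$ is odd, then $\cM_X(r,d)=\cM_{\XC}(r',d')/\sigma$ is parametrized by
the quotient of $\Pic^0(\XC)/\Gamma_r$ by the involution
$L\longmapsto L_0\otimes L^\sigma$, and also by $\XC/\sigma$.
\end{corollary}

\begin{proof}
If $d'$ is even, choose $F_0$ real, so that $L_0$ is trivial. By Theorem
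\ref{coprime} and the divisibility of $\Pic^0(X)$, the map $\Phi$ carries
$\Pic^0(X)/\Gamma_r^\R$ onto $\cM_X(r',d')$. Now apply Theorem \ref{main} and
\eqref{inv}.

If $d'$ is odd, Theorem \ref{main} and \eqref{inv} give the first description.
For the second, take a real line bundle $M$ of degree $1-d'$. By Proposition
\ref{det}(1), the map $F\longmapsto(\det F)\otimes M$ is a bijection from
$\cM_{\XC}(r',d')$ to $\Pic^1(\XC)=\XC$, and it commutes with $\sigma$.
\end{proof}

This completes the classification.

\begin{remark}\label{correction}
For odd $d'$, the factor $L_0$ is absent from the last sentence of
\cite[Corollary 6.8]{BB}. The argument given there takes $F_0$ to be real,
which is impossible in odd degree. The factor is needed. Indeed, we have just
seen that $\sigma$ acts freely on $\cM_{\XC}(r',d')$, with quotient a
topological Klein bottle; this agrees with \cite[Corollary 5.2]{BB} and
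\cite[Theorem 1.1]{BS}. On the other hand, $L\longmapsto L^\sigma$ fixes a
circle in $\Pic^0(\XC)/\Gamma_r$, and its quotient is a surface with nonempty
boundary. The two quotients have the same cardinality, but they are not
homeomorphic.
\end{remark}

\begin{remark}
The classification of all bundles of rank two in \cite{BB} also follows. Let
$E$ be an indecomposable bundle of rank two over $X$ which is not stable. It
is a nonsplit extension of a line bundle $\eta$ by a line bundle $\xi$ with
$\deg\xi\geq\deg\eta$. By Serre duality,
$\Hom(\xi,\eta)=\mathrm{Ext}^1(\eta,\xi)^*\neq0$, so $\eta\cong\xi$ by (S). As
$\mathrm{Ext}^1(\xi,\xi)$ has dimension one, $E$ is the unique nonsplit
extension of $\xi$ by itself. Conversely, in such an extension any other line
subbundle of degree at least $\deg\xi$ would give a splitting, by (S). So the
extension is indecomposable, and it determines $\xi$.
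\end{remark}

\end{document}
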